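\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumitem,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\real}{\mathds R}
\newcommand{\rd}{{\mathds R^d}}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\Dscr}{\mathscr D}
\newcommand{\Kscr}{\mathscr K}
\newcommand{\En}{\mathcal E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\scalp}[2]{\langle #1,\,#2\rangle}
\newcommand{\et}{\quad\text{and}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
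\allowdisplaybreaks

\title[Sharp Gradient Estimates for SDEs with L\'evy Noise]{Sharp Gradient Estimates for SDEs with General L\'evy Noise and One-Sided Drift Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process; gradient estimate; dissipative drift; singular L\'evy measure; synchronous coupling.}
\subjclass[2020]{60J35; 60G51; 60H10; 60J76.}

\begin{abstract}
We prove dimension-free Lipschitz estimates for the transition operators of SDEs with additive L\'evy noise. The drift is controlled from one side only, and the L\'evy measure may be non-symmetric, singular or purely atomic. For noise of any order $\alpha\in(0,2)$ we obtain the optimal rate $t^{-1/\alpha}$ under an ellipticity condition on the noise and a Dini condition on the drift. Once an independent stable coordinate is adjoined, both conditions are also necessary for the estimate to hold uniformly in the drift. A lower bound on the symbol does not suffice.
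\end{abstract}

\maketitle

For diffusions, coupling yields gradient estimates which depend on the drift only through a one-sided bound, see Priola and Wang \cite{PW}. This paper is concerned with the same question for the stochastic differential equation (SDE)
\begin{equation}\label{sde}
    dX_t=b(t,X_t)\,dt+dZ_t,\quad X_0=x\in\rd,
\end{equation}
where $Z$ is a L\'evy process without Gaussian part and with L\'evy measure $\nu$. Let $B:[0,\infty)\to[0,\infty)$ be non-decreasing and concave; $B(0)>0$ is allowed. We denote by $\Dscr(B)$ the set of all continuous $b$ such that
\begin{equation}\label{drift}
    \scalp{b(t,x)-b(t,y)}{x-y}\le B(|x-y|)\,|x-y|,\quad t\ge0,\ x,y\in\rd,
\end{equation}
and such that uniqueness in law holds for \eqref{sde}. Thus $\Dscr(0)$ consists of all continuous dissipative drifts. We write $P_tf(x)=\Ee^xf(X_t)$.

The closest earlier result is due to Liang, Schilling and Wang \cite[Theorem 3.1]{LSW}. They assume that $\nu$ is rotationally symmetric, or that it overlaps with its translates as in Luo and Wang \cite{LuW}, and they obtain a modulus of continuity for $P_tf$ with a constant of order $1/t$. For $\alpha$-stable noise this modulus is $r$ if $\alpha>1$, $r\log(1/r)$ if $\alpha=1$, and $r^\alpha$ if $\alpha<1$. Liang and Wang \cite[Theorem 1.1]{LiW}, who allow multiplicative noise, reach the rate $t^{-1/\alpha}$ up to a logarithm if $\alpha>1$, and H\"older exponents below $\alpha$ if $\alpha\le1$. Sharp gradient estimates are known for noise built from subordinate Brownian motions and (one-sided) Lipschitz drifts, see \cite{Zh,WW,WZ}. Analytic methods need two-sided regularity of the drift, typically $b\in C^\beta$ with $\beta>1-\alpha$, see \cite{Si,CHZ}, and \cite{DJZ} for Dini conditions. Schauder estimates of this kind for all non-degenerate stable measures with $\alpha<1$ were proved only recently by Li and Zhao \cite{LZ}.

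We attach to every L\'evy measure a function $\psi_\nu$ (Section~\ref{sec1}) and compare it with the quantities used in \cite{LSW} (Section~\ref{sec2}). Theorem~\ref{T1} bounds the modulus of continuity of $P_tf$ in terms of $\psi_\nu$ and $B$ alone. It shows in particular that, for any $\alpha\in(0,2)$, the conditions
\begin{equation}\label{cond}
    \liminf_{r\to0}r^{\alpha-2}\psi_\nu(r)>0\et\int_0^1B(r)\,r^{\alpha-2}\,dr<\infty
\end{equation}
imply
\begin{equation}\label{grad}
    \Lip(P_tf)\le C\,t^{-1/\alpha}\|f\|_\infty\quad\text{for all }t\in(0,1],\ f\in B_b\text{ and }b\in\Dscr(B).
\end{equation}
The first condition holds for every non-degenerate $\alpha$-stable measure, and also for some purely atomic measures. Section~\ref{sec4} contains a converse: for the noise $(Z,S)$ in $\real^{d+1}$, where $S$ is an independent symmetric $\alpha$-stable process, \eqref{grad} is \emph{equivalent} to \eqref{cond}.

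\begin{notation}
$B_b$ denotes the bounded Borel functions. For a bounded function $u$ we write $\Lip u$ for its Lipschitz constant, $\osc u=\sup u-\inf u$ and $\omega_u(r)=\sup_{|x-y|\le r}|u(x)-u(y)|$. We set $\kappa(r)=B(r)/r$; this function is non-increasing. An absolute constant depends on nothing, not even on $d$.
\end{notation}

\section{An ellipticity function for L\'evy measures}\label{sec1}

A pair $(\phi,x)$ is called \emph{admissible} if $\phi:\rd\to\real$ satisfies $\Lip\phi\le1$, $\phi(0)=0$ and $\phi(x)=|x|>0$. For such a pair put
\begin{gather*}
    q(z)=\phi(z),\quad p(z)=\phi(x+z)-\phi(x),\quad \En(z)=q(z)^2+|x|\big(q(z)-p(z)\big).
\end{gather*}
Note that $0\le q-p\le2|x|$. We define
\begin{equation}\label{psi}
    \psi_\nu(r)=\inf\left\{\int\En\,d\nu:\ (\phi,x)\text{ admissible},\ |x|=r\right\},\quad r>0.
\end{equation}
The function $\phi$ has slope one on the segment $[0,x]$, and a jump translates this segment by $z$. The first term of $\En$ measures how far $\phi$ moves. The second measures how much slope is lost, as in the dual description of Ollivier curvature, cf.\ \cite{Mu,CMS}.

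\begin{lemma}\label{L0}
Let $(\phi,x)$ be admissible and $r=|x|$. Then $p^2\le4\En$. Replacing $\phi$ by $(-r)\vee\phi\wedge2r$ gives an admissible pair and increases $\En$ at most by the factor $9$.
\end{lemma}
\begin{proof}
We have $p^2\le2q^2+2(q-p)^2\le2q^2+4r(q-p)$. The truncation does not increase $q^2$, and it changes nothing where $|p|\vee|q|\le r$. Elsewhere $r^2\le4\En$, so the new value of $r(q-p)$ is at most $2r^2\le8\En$.
\end{proof}

The jump kernel of any coupling operator in the sense of \cite[Section 1]{LSW} gives a lower bound for $\psi_\nu$. Jumps which separate the two marginals carry no penalty in this bound.

\begin{proposition}\label{P1}
Let $(\phi,x)$ be admissible, and let $\pi$ be a measure on $\rd\times\rd$ both of whose marginals are dominated by $\nu$ on $\rd\setminus\{0\}$. Then
\begin{gather*}
    \int\En\,d\nu\ge\frac1{10}\int\big[(|x|-|x+z-z'|)^+\big]^2\,\pi(dz,dz').
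\end{gather*}
\end{proposition}
\begin{proof}
From $\phi(x+z)-\phi(z')\le|x+z-z'|$ we get $|x|-|x+z-z'|\le q(z')-p(z)$. By Lemma~\ref{L0} the integrand on the right is at most $8\En(z)+2\En(z')$. Since $\En(0)=0$, the claim follows.
\end{proof}

\section{Explicit lower bounds via couplings}\label{sec2}

In this section $x=re$ with $|e|=1$. We use the inequality $|x+w|\le r+\scalp ew+|w|^2/(2r)$.

\subsection{Basic coupling: overlapping L\'evy measures}
Let $\pi$ be the image of $\nu\wedge(\delta_x*\nu)$ under $z'\mapsto(z'-x,z')$. Proposition~\ref{P1} gives
\begin{equation}\label{lb1}
    \psi_\nu(r)\ge\tfrac1{10}r^2J(r),\quad J(r):=\inf_{|x|\le r}\big(\nu\wedge(\delta_x*\nu)\big)(\rd).
\end{equation}

\subsection{Independent coupling: singular L\'evy measures}
Let $\pi=\nu\otimes\delta_0+\delta_0\otimes\nu$. If $|z|^2\le|\scalp xz|$, then one of the two numbers $r-|x\pm z|$ is at least $|\scalp ez|/2$. Hence
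\begin{equation}\label{lb2}
    \int\En\,d\nu\ge\frac1{40}\int_{\{|z|^2\le|\scalp xz|\}}\scalp ez^2\,\nu(dz).
\end{equation}
For $d=1$ this says that $\psi_\nu(r)\ge\frac1{40}\int_{\{|z|\le r\}}z^2\,\nu(dz)$. In any dimension it gives $\psi_\nu(r)\ge cr^{2-\alpha}$ for $r\le1$ if
\begin{gather*}
    \nu\ge\int_{|\vartheta|=1}\int_0^1\delta_{s\vartheta}\,\frac{ds}{s^{1+\alpha}}\,\Sigma(d\vartheta)
    \quad\text{or}\quad
    \nu\ge\sum_{k\ge0}\sum_{i=1}^d2^{k\alpha}\delta_{2^{-k}e_i},
\end{gather*}
where the finite measure $\Sigma$ is not carried by a proper linear subspace.

\subsection{Coupling by rotation: rotationally symmetric L\'evy measures}
Let $d\ge2$, let $\nu$ be rotationally symmetric, and assume $e=e_1$. Let $z'$ arise from $z$ by a rotation in the $(e_1,e_2)$-plane through the angle $\vartheta=1\wedge\frac r{4|z|}$, so that $z_1'=z_1\cos\vartheta+z_2\sin\vartheta$. The map $z\mapsto z'$ preserves $\nu$, and $|z'-z|\le m:=|z|\wedge\frac r4$. On the cone $\{z_1\le0,\ z_2\ge|z|/2\}$ we have $z_1'-z_1\ge m/4$, hence $r-|x+z-z'|\ge m/8$. This cone contains a fixed fraction of each sphere, and so
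\begin{equation}\label{lb3}
    \psi_\nu(r)\ge c_d\int(r^2\wedge|z|^2)\,\nu(dz).
\end{equation}

\section{Regularity of SDEs with general additive L\'evy noise}\label{sec3}

Let $\psi:(0,r_0]\to(0,\infty)$ be any function such that
\begin{equation}\label{H}
    \psi\le\psi_\nu,\quad h(r):=\frac{\psi(r)}{r^2}\text{ is non-increasing},\quad T(r):=\int_0^r\frac{s}{\psi(s)}\,ds<\infty.
\end{equation}

\begin{theorem}\label{T1}
There are absolute constants $C,\epsilon>0$, and constants $C_\gamma,\epsilon_\gamma>0$ depending only on $\gamma\in(0,1)$, with the following property. Assume \eqref{H}, and let $b\in\Dscr(B)$, $f\in B_b(\rd)$, $0<R\le r_0$ and $r>0$.
\begin{enumerate}[label=\textup{\alph*)}]
\item\label{Ta} If $2R\le r_0$ and $\int_0^{2R}\frac{B(s)}{\psi(s)}\,ds\le\frac\epsilon2$, then
\begin{gather*}
    \Lip(P_tf)\le\frac CR\,\|f\|_\infty,\quad t\ge C\,T(R).
\end{gather*}
In particular, $P_tf$ is Lipschitz continuous for all $t>0$ if $\int_0^{r_0}\frac{B(s)}{\psi(s)}\,ds<\infty$.
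\item\label{Tb} If $sB(s)\le\epsilon\psi(s)$ on $(0,R]$, then
\begin{gather*}
    \omega_{P_tf}(r)\le C\|f\|_\infty\,\frac rR\,\exp\left(C\int_0^R\frac{B(s\vee r)}{s\vee r}\,\frac{s}{\psi(s)}\,ds\right),\quad t\ge C\,T(R).
\end{gather*}
\item\label{Tc} If $sB(s)\le\epsilon_\gamma\psi(s)$ on $(0,R]$, then
\begin{gather*}
    \omega_{P_tf}(r)\le C_\gamma\|f\|_\infty\,(r/R)^\gamma,\quad t\ge C_\gamma T(R).
\end{gather*}
\end{enumerate}
\end{theorem}

Choosing $\psi(r)=cr^{2-\alpha}$ and $R$ a small multiple of $t^{1/\alpha}$ in part \ref{Ta}, we see that \eqref{cond} implies \eqref{grad}.

\begin{remark}\label{R1}
a) The hypothesis on the noise in \cite[Theorem 3.1]{LSW} is $\int_0^1s\,\psi_0(s)^{-1}ds<\infty$. Here $\psi_0(r)=r^2J(r)$, or $\psi_0(r)=\int_{\{|z|\le r\}}|z|^2\,\nu(dz)$ if $\nu$ is rotationally symmetric. By \eqref{lb1}--\eqref{lb3} this hypothesis implies \eqref{H}, except in the second case when $d=1$ and $\psi_0(r)/r^2$ is not monotone; for that case see c). For one-sided Lipschitz drifts it therefore already yields Lipschitz continuity, whereas the modulus in \cite{LSW} is linear only if $\int_0^1\psi_0(s)^{-1}ds<\infty$.

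\medskip\noindent
b) Consider stable noise and drifts of critical size. For $\alpha=1$ and $B(r)=c/\log(1/r)$ near $0$, part \ref{Tb} gives the modulus $r\log^{c'}(1/r)$ for every $c$, with $c'$ proportional to $c$. For $\alpha<1$ and $B(r)=cr^{1-\alpha}$, part \ref{Tc} raises the H\"older exponent $\alpha$ of \cite{LSW} to any $\gamma<1$ if $c$ is small. We do not recover the explicit numerical thresholds for $c$ given in \cite{LSW}.

\medskip\noindent
c) The monotonicity in \eqref{H} cannot be dropped. Let $d=1$, $b=0$ and $\nu=\sum_{j\ge1}K_j(\delta_{2^{-j}}+\delta_{-2^{-j}})$, where $K_j=\sqrt j$ if $2^m\le j\le2^m+m$ for some $m\ge1$, and $K_j=j^2$ otherwise. Since $\sum_j1/K_j<\infty$, the hypothesis of \cite{LSW} holds. But for $n=2^m$ the symbol at $\xi=2\pi2^n$ is $O(\sum_{j>n}K_j4^{n-j})=O(\sqrt n)$. Testing with $f(x)=\cos\xi x$ excludes every H\"older estimate.

\medskip\noindent
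d) Condition \eqref{H} allows $\psi(r)=cr^2\log^\lambda(1/r)$ for $\lambda>1$. For $\lambda=1$ the Lipschitz estimate fails at small times even if $b=0$. Indeed, for $d\ge2$ the measure $\I_{\{|z|\le1\}}|z|^{-d}\,dz$ admits such a $\psi$ by \eqref{lb3}, and its symbol is $O(\log|\xi|)$. We make no claim of optimality for $T<\infty$ on finer scales.
\end{remark}

The proof uses only the synchronous coupling. We call $b\in\Dscr(B)$ \emph{regular} if it is also one-sided Lipschitz, with some constant $L$ which will not enter the estimates. Then \eqref{sde} has a unique solution for each c\`adl\`ag path of the noise and each starting time. Up to the proof of Theorem~\ref{T1} we assume that $b$ is regular. In these arguments $P_\delta$ stands for the transition operator over \emph{any} time interval of length $\delta$. All bounds are uniform in the interval, and $P_{\delta+\delta'}=P_\delta P_{\delta'}$ refers to adjacent intervals.

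The distance $D_t$ between two solutions driven by the same noise satisfies $D_t'\le B(D_t)$ a.e. As $B$ is non-decreasing and $B(s)\le\kappa(\rho)(s+\rho)$, we get for all $\rho>0$
\begin{equation}\label{sync}
    D_\delta\wedge\rho\le D_0+\delta B(\rho)\et D_\delta+\rho\le(D_0+\rho)\,e^{\kappa(\rho)\delta}.
\end{equation}
We also use the standard splitting by inf-convolution. If $u$ is bounded and $\omega_u(s)\le\ell s+a$ for all $s$, then $w(x)=\inf_y(u(x+y)+\ell|y|)$ satisfies
\begin{equation}\label{split}
    \Lip w\le\ell,\quad \inf u\le w\le u\le w+a,\quad\omega_w\le\omega_u.
\end{equation}

The smoothing effect of the noise becomes visible in the Lipschitz constant of $\sqrt{P_tu}$. Doubling the variables after a nonlinear change of the unknown is the idea of the weak Bernstein method \cite{Ba}, see also \cite{IL}; related arguments for Markov chains appear in \cite{CMS}. Set
\begin{gather*}
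    \Kscr_\sigma=\{v^2:\ 1\le v\le2,\ \Lip v\le1/\sigma\},\quad d_\sigma(u)=\inf_{u'\in\Kscr_\sigma}\|u-u'\|_\infty.
\end{gather*}

\begin{lemma}\label{L1}
Let $H,R>0$ and assume that $\psi_\nu(s)\ge Hs^2$ on $(0,R]$. Let $\beta\in(0,1)$, $\mu=H\beta^2/32$, and let $\rho,\delta>0$ satisfy $\rho':=\rho e^{\mu\delta}\le R/2$. Then
\begin{gather*}
    d_{\rho'}(P_\delta u)\le16\,\delta\big(\mu\beta+\kappa(\rho)\big),\quad u\in\Kscr_\rho.
\end{gather*}
\end{lemma}
\begin{proof}
For $1\le u\le4$ put
\begin{gather*}
    E_\sigma(u)=\sup_{x,y}\left(\sqrt{u(x)}-\sqrt{u(y)}-|x-y|/\sigma\right).
\end{gather*}
Clearly $|E_\sigma(u)-E_\sigma(u')|\le\|u-u'\|_\infty$. Together with \eqref{split} for $\sqrt u$ this gives $E_\sigma\le d_\sigma\le4E_\sigma$. By Minkowski's inequality, the sets $\{E_\sigma\le c\}$ are stable under averaging.

\emph{Step 1: Removing the small jumps.} Let $\nu_n$ be the restriction of $\nu$ to $\{|z|>1/n\}$. For some $n$ we have
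\begin{equation}\label{trunc}
    \psi_{\nu_n}(s)\ge Hs^2/2,\quad\beta\rho\le s\le R.
\end{equation}
Otherwise there are admissible pairs $(\phi_n,x_n)$ with $\beta\rho\le|x_n|\le R$ and $\int\En_n\,d\nu_n<H|x_n|^2/2$. By the Arzel\`a--Ascoli theorem a subsequence converges to an admissible pair $(\phi,x)$. Fatou's lemma gives $\int\En\,d\nu\le H|x|^2/2$, a contradiction.

Fix this $n$. Let $Au=\int(u(\cdot+z)-u)\,\nu_n(dz)$, and let $P^0$ belong to the SDE from whose noise the jumps of size $>1/n$ have been deleted. For small $\eta>0$ the operator $Q=1+\eta A$ is Markovian. Conditioning on the number of deleted jumps in an interval of length $\eta$, we obtain in the supremum norm
\begin{equation}\label{dyson}
    P_\eta u=\frac1\eta\int_0^\eta P^0_sQP^0_{\eta-s}u\,ds+O(\eta^2).
\end{equation}
Here and below, $O(\cdot)$ is uniform in $1\le u\le4$, in $\sigma\in[\rho,R/2]$ and in the space variables. Since $|\sqrt{u(x)}-\sqrt{u(y)}|\le E_\sigma(u)+(|x-y|\wedge\sigma)/\sigma$, Minkowski's inequality and \eqref{sync} show that
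\begin{equation}\label{step1}
    E_\sigma(P^0_su)\le E_\sigma(u)+s\kappa(\rho),\quad\sigma\ge\rho.
\end{equation}

\emph{Step 2: The effect of one jump.} Let $\sigma\in[\rho,R/2]$ and $\sigma'=\sigma e^{\mu\eta}$. We claim that
\begin{equation}\label{step2}
    E_{\sigma'}(Qu)\le\eta\mu\beta+O(\eta^2),\quad u=v^2\in\Kscr_\sigma.
\end{equation}
Fix $x\ne y$ and put $\xi=|x-y|/\sigma$. Pairs with $\xi>2$ do not contribute to $E_{\sigma'}$ if $\eta$ is small, so let $\xi\le2$. Set
\begin{gather*}
    \Delta=\xi-v(x)+v(y)\ge0\et w=v\vee\big(v(y)+\xi-|\cdot-x|/\sigma\big).
\end{gather*}
Then $\Lip w\le1/\sigma$, $1\le w\le4$, $0\le w-v\le\Delta$, $w(y)=v(y)$ and $w(x)=v(y)+\xi$. Hence $\phi=\sigma(w(y+\cdot)-w(y))$ and $x-y$ form an admissible pair. Write
\begin{gather*}
    \bar p(z)=p(z)/\sigma=w(x+z)-w(x),\quad\bar q(z)=q(z)/\sigma=w(y+z)-w(y),
\end{gather*}
and $Gw=A(w^2)/(2w)$. We have
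\begin{align*}
    Gw(y)-Gw(x)&=\int\left[\bar q+\frac{\bar q^2}{2w(y)}-\bar p-\frac{\bar p^2}{2w(x)}\right]d\nu_n\\
    &=\int\left[(\bar q-\bar p)\,\frac{2w(x)+\bar p+\bar q}{2w(x)}+\frac{\xi\,\bar q^2}{2w(x)w(y)}\right]d\nu_n\\
    &\ge\int\left[\frac{\bar q-\bar p}4+\frac{\xi\,\bar q^2}{16}\right]d\nu_n\ \ge\ \frac{\xi}{16\sigma^2}\int\En\,d\nu_n.
\end{align*}
In the last line we used $2w(x)+\bar p+\bar q\ge2w(x+z)\ge2$, $w(y)\le2$ and $\xi\le2$. The right-hand side is non-negative. By \eqref{trunc} it is at least $H\xi^3/32\ge\mu\xi$ if $\xi\ge\beta$. So it is always at least $\mu(\xi-\beta)$. Now $\sqrt{Qu}=v+\eta Gv+O(\eta^2)$ and $\|Gv-Gw\|_\infty=O(\Delta)$. For small $\eta$ it follows that
\begin{align*}
    \sqrt{Qu(x)}-\sqrt{Qu(y)}&\le\xi-\Delta+O(\eta)\Delta-\eta\mu(\xi-\beta)+O(\eta^2)\\
    &\le\xi e^{-\mu\eta}+\eta\mu\beta+O(\eta^2),
\end{align*}
which is \eqref{step2}.

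\emph{Step 3: Iteration.} By \eqref{step2}, any $1\le u\le4$ satisfies $E_{\sigma'}(Qu)\le4E_\sigma(u)+\eta\mu\beta+O(\eta^2)$. With \eqref{dyson} and \eqref{step1} we get $E_{\sigma'}(P_\eta u)\le4\eta(\mu\beta+\kappa(\rho))+O(\eta^2)$ for $u\in\Kscr_\sigma$. Since $P_\eta$ contracts the supremum norm,
\begin{gather*}
    d_{\sigma'}(P_\eta u)\le d_\sigma(u)+16\,\eta\big(\mu\beta+\kappa(\rho)\big)+O(\eta^2),\quad1\le u\le4.
\end{gather*}
Apply this $k$ times with $\eta=\delta/k$ and let $k\to\infty$.
\end{proof}

The next lemma turns this into a relation between three neighbouring scales.

\begin{lemma}\label{L2}
Let $0<\theta\le\frac14$, $\lambda=\log\frac1{2\theta^2}$ and $\Lambda=32\lambda^3/\theta^2$. Assume that $\psi_\nu(s)\ge Hs^2$ on $(0,R]$ and that $\delta:=\Lambda/H$ satisfies $\delta B(R)\le\theta^3R$. Then
\begin{equation}\label{rec}
    \omega_{P_\delta u}(\theta R)\le\omega_u(\theta^2R)+75\,\theta\,\omega_u(R),\quad u\in B_b(\rd).
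\end{equation}
\end{lemma}
\begin{proof}
Take $\rho=\theta^2R$ and $\beta=\theta/\lambda$ in Lemma~\ref{L1}. Then $\mu\delta=\lambda$, $\rho'=R/2$ and $\delta\kappa(\rho)\le\theta$. If $0\le g\le1$ and $\Lip g\le1/\rho$, then $1+g\in\Kscr_\rho$, and so $d_{R/2}(1+P_\delta g)\le32\theta$. Functions in $\Kscr_{R/2}$ have Lipschitz constant at most $8/R$. Therefore
\begin{equation}\label{72}
    \omega_{P_\delta g}(\theta R)\le72\,\theta.
\end{equation}

Let $a=\omega_u(R)$, so that $\omega_u(s)\le as/R+a$. By \eqref{split}, $u=w+g$ with $\Lip w\le a/R$ and $0\le g\le a$. As $\omega_g(s)\le as/\rho+\omega_g(\rho)$, we can split again: $g=g_1+g_2$ with
\begin{gather*}
    0\le g_1\le a,\quad\Lip g_1\le a/\rho,\quad0\le g_2\le\omega_g(\rho)\le\omega_u(\rho)+\theta^2a.
\end{gather*}
The contribution of $w$ to $\omega_{P_\delta u}(\theta R)$ is at most $2\theta a$ by \eqref{sync}. That of $g_1$ is at most $72\theta a$ by \eqref{72}, and that of $g_2$ is at most $\osc g_2$.
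\end{proof}

For $\gamma\in(0,1)$ and $\rho\ge0$ define $\|u\|_{(\rho)}=\osc u\vee\sup_{s>0}(\rho/s)^\gamma\omega_u(s)$. In particular, $\|u\|_{(0)}=\osc u$.

\begin{lemma}\label{L3}
There are constants $K,C_1\ge1$ and $\epsilon_\gamma>0$, depending only on $\gamma$, such that the following holds. Assume \eqref{H}, $0\le\sigma<R\le r_0$ and $sB(s)\le\epsilon_\gamma\psi(s)$ on $(0,R]$. Then every bounded Lipschitz function $u$ satisfies
\begin{gather*}
    \|P_{t_1}u\|_{(R)}\le C_1\|u\|_{(\sigma)},\quad t_1:=K\big(T(R)-T(\sigma)\big).
\end{gather*}
\end{lemma}
\begin{proof}
Fix $\theta\le\frac14$ with $\theta^\gamma+75\theta^{1-\gamma}\le\frac14$, take $\Lambda$ from Lemma~\ref{L2}, and set $K=\Lambda/\log2$, $C_1=2/\theta$ and $\epsilon_\gamma=\theta^3/\Lambda$. Let $\|u\|_{(\sigma)}\le1$, and define $\rho(t)$ by $KT(\rho(t))=KT(\sigma)+t$. Put
\begin{gather*}
    m(t,r)=(\rho(t)/r)^\gamma\,\omega_{P_tu}(r),
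\end{gather*}
and let $M$ be its supremum over $r>0$ and all time intervals of length $t\le t_1$. Since $\Lip(P_tu)\le e^{Lt}\Lip u$, we know that $M<\infty$.

If $r\ge\theta\rho(t)/2$, then $m(t,r)\le C_1$. Otherwise Lemma~\ref{L2} applies at the scale $r/\theta<\rho(t)/2$ with $H=h(r/\theta)$. As $h$ is non-increasing,
\begin{gather*}
    \delta=\frac\Lambda H\le\frac{K\log2}{h(\rho(t)/2)}\le K\int_{\rho(t)/2}^{\rho(t)}\frac{ds}{s\,h(s)}=KT(\rho(t))-KT(\rho(t)/2).
\end{gather*}
This means that $\rho((t-\delta)^+)\ge\rho(t)/2$. If $t\le\delta$, then $\sigma\ge\rho(t)/2$, and \eqref{sync} gives $\omega_{P_tu}(r)\le\omega_u(2r)$; hence $m(t,r)\le4\le C_1$. If $t>\delta$, we apply \eqref{rec} to $P_{t-\delta}u$ and find
\begin{gather*}
    m(t,r)\le2^\gamma M\big(\theta^\gamma+75\theta^{1-\gamma}\big)\le M/2.
\end{gather*}
Thus $M\le C_1\vee(M/2)$, and so $M\le C_1$.
\end{proof}

To reach the exponent one, we reduce bounded data to Lipschitz data. A reduction of this type on graphs, proved by a different method, is due to M\"unch \cite{Mu}. Fix $r>0$ and put
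\begin{gather*}
    N(t)=\sup\big\{\omega_{P_sw}(r)/r:\ s\le t,\ w\text{ bounded},\ \Lip w\le1\big\}.
\end{gather*}
By \eqref{sync} we have $N(t)\le2e^{\kappa(r)t}$.

\begin{lemma}\label{L4}
Let the assumptions of Lemma~\ref{L3} hold with $\gamma=\frac12$, and let $t=4KT(R)$. There is an absolute constant $C_2$ such that every bounded Lipschitz function $f$ satisfies
\begin{gather*}
    \omega_{P_tf}(r)\le C_2\,N(t)\,\frac rR\,\osc f.
\end{gather*}
\end{lemma}
\begin{proof}
Put $\theta_0=(4C_1)^{-4}$, $R_0=R$, $a_0=C_1\osc f$, $t_0=KT(R)$ and
\begin{gather*}
    \theta_{j+1}=\theta_j^{3/2},\quad R_{j+1}=\theta_j^{1/4}R_j,\quad a_{j+1}=2C_1\theta_ja_j,\\
    t_{j+1}=t_j+K\big(T(R_{j+1})-T(\theta_j^2R_j)\big).
\end{gather*}
Since $R_{j+4}=\theta_j^{65/32}R_j\le\theta_j^2R_j$, the increments of $t_j$ are dominated by a telescoping series, and $t_j\le4KT(R)=t$. Moreover, $a_j\to0$, and $\ell_j:=a_j/(\theta_jR_j)$ satisfies $\ell_{j+1}=2C_1\theta_j^{1/4}\ell_j\le\ell_j/2$.

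We construct bounded Lipschitz functions $f_j$ with $\|f_j\|_{(R_j)}\le a_j$. By Lemma~\ref{L3} we can take $f_0=P_{t_0}f$. Given $f_j$, we have
\begin{gather*}
    \omega_{f_j}(s)\le a_j\sqrt{s/R_j}\le\ell_js+\theta_ja_j.
\end{gather*}
By \eqref{split}, $f_j=w_j+g_j$ with $\Lip w_j\le\ell_j$, $\osc g_j\le\theta_ja_j$ and $\omega_{g_j}\le2\omega_{f_j}$. Thus $\|g_j\|_{(\theta_j^2R_j)}\le2\theta_ja_j$, and Lemma~\ref{L3} shows that $f_{j+1}=P_{t_{j+1}-t_j}g_j$ is as required. By construction,
\begin{gather*}
    P_tf=\sum_{j<n}P_{t-t_j}w_j+P_{t-t_n}f_n.
\end{gather*}
Hence $\omega_{P_tf}(r)\le2\ell_0\,rN(t)+a_n$. The claim follows as $n\to\infty$, with $C_2=2C_1/\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Bounded Lipschitz functions determine the total variation distance, so we may assume that $f$ is Lipschitz. Let $b$ be regular first. By the Markov property, an estimate for one value of $t$ extends to all larger values. Part \ref{Tc} is Lemma~\ref{L3} with $\sigma=0$.

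For part \ref{Tb} take $\epsilon=\epsilon_{1/2}$. We may assume that $r<R$. Define $\rho(t)$ by $4KT(\rho(t))=t$ for $0<t\le t_1:=4KT(R)$. Let $w$ be bounded with $\Lip w\le1$, let $\delta>0$, and put $\ell=e^{\kappa(\rho(t))\delta}$. By \eqref{sync} and \eqref{split},
\begin{gather*}
    P_\delta w=w'+g,\quad\Lip w'\le\ell,\quad\osc g\le(\ell-1)\rho(t).
\end{gather*}
We apply $P_t$, and use Lemma~\ref{L4} at the scale $\rho(t)$ for $g$. This gives
\begin{gather*}
    N(t+\delta)\le\big(\ell+C_2(\ell-1)\big)N(t)\le e^{(1+C_2)\kappa(\rho(t))\delta}N(t).
\end{gather*}
Start from $N(t_0)\le2e^{\kappa(r)t_0}$ at $t_0=4KT(r)$, and iterate along finer and finer partitions of $[t_0,t_1]$. We obtain
\begin{align*}
    N(t_1)&\le2\exp\left((1+C_2)\int_0^{t_1}\kappa(\rho(t)\vee r)\,dt\right)\\
    &=2\exp\left(4K(1+C_2)\int_0^R\kappa(s\vee r)\,\frac{s}{\psi(s)}\,ds\right).
\end{align*}
Now part \ref{Tb} follows from Lemma~\ref{L4}.

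The monotonicity of $B$ and $h$ gives $\int_s^{2s}B(u)\psi(u)^{-1}du\ge sB(s)/(2\psi(s))$. So the assumption of part \ref{Ta} implies that of part \ref{Tb}. Since $\kappa(s\vee r)\le\kappa(s)$, the exponential factor is then bounded by an absolute constant. This proves part \ref{Ta}, after enlarging $C$.

Finally, let $b\in\Dscr(B)$ be arbitrary. Put $b_n(t,\cdot)=b(t,\cdot)*\chi_n$, where $\chi_n$ is a smooth, radially non-increasing probability density supported in $\{|y|\le1/n\}$. Then $b_n$ satisfies \eqref{drift}. It is also regular: if $|e|=1$ and $y^*=y-2\scalp yee$, then
\begin{align*}
    \scalp{\partial_eb_n(t,x)}e&=\int_{\{\scalp ye>0\}}\scalp{b(t,x+y)-b(t,x+y^*)}e\,|\partial_e\chi_n(y)|\,dy\\
    &\le B(2/n)\,\|\nabla\chi_n\|_{L^1}.
\end{align*}
The corresponding solutions satisfy $\frac d{dt}|X^n_t-Z_t|\le B(|X^n_t-Z_t|)+|b_n(t,Z_t)|$, and $B$ grows at most linearly. For each path of $Z$, the functions $X^n-Z$ are therefore bounded and Lipschitz on compact intervals, uniformly in $n$. Hence the laws of $(X^n-Z,Z)$ are tight. As $b_n\to b$ locally uniformly, every limit point gives a weak solution of \eqref{sde}. By uniqueness, $\Ee^xf(X^n_t)\to P_tf(x)$, and all estimates pass to the limit.
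\end{proof}

\begin{remark}
In the setting of \cite[Theorem 3.1.b)]{LSW} the continuity of $b$ is not needed. Let $b$ be measurable and time-independent with \eqref{drift}, let \eqref{sde} have a unique non-explosive strong solution, and take $\psi(r)=r^2J(r)$ with $T<\infty$. Consider the refined basic coupling with threshold $R$, see \cite[Propositions 2.2 and 2.3]{LuW}. While the distance $D$ lies in $(0,R]$, it has drift at most $B(R)$, and it jumps to $0$ and to $2D$ at equal rates, which are at least $J(R)/2$. Let $\delta$ be as in Lemma~\ref{L2} with $H=J(R)$, and let $D_0\le\theta R$. Up to time $\delta$, the distance exceeds $R$ with probability at most $2\theta$, by optional stopping. It stays in $(0,R]$ with probability at most $e^{-\Lambda/2}\le\theta$. Hence $\omega_{P_\delta g}(\theta R)\le3\theta\osc g$, and \eqref{rec} holds without the term $\omega_u(\theta^2R)$. In Lemma~\ref{L3} we may then restrict the supremum to $r\ge r_1$, where it is finite for every $u\in B_b(\rd)$, and let $r_1\to0$. The remaining arguments apply unchanged to bounded Borel functions.
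\end{remark}

\section{Optimality of the conditions on the noise and on the drift}\label{sec4}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{T2}
Let $\alpha\in(0,2)$, let $Z$ be any L\'evy process on $\rd$ without Gaussian part, and let $S$ be an independent symmetric $\alpha$-stable process on $\real$. For the SDE on $\real^{d+1}$ driven by $(Z,S)$, the estimate \eqref{grad} holds with some constant $C$ if, and only if, $B$ and the L\'evy measure $\nu$ of $Z$ satisfy \eqref{cond}.
\end{theorem}

The additional coordinate gives a dissipative flow enough room to realize an arbitrary $1$-Lipschitz function. This is the device of moving a contraction continuously through a higher dimension, known from work on the Kneser--Poulsen problem, see \cite{BC}. We do not claim that \eqref{cond} is necessary without the additional coordinate. The main step is the following lower bound, which involves no scaling assumption.

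\begin{proposition}\label{P2}
Let $c_0=10^{-5}$, and let $r,t>0$ satisfy $t\psi_\nu(r)<c_0r^2$. For the SDE driven by $(Z,S)$ there are $b\in\Dscr(0)$ and a continuous function $0\le f\le1$ such that $\omega_{P_tf}(r/4)\ge1/2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{L0} there is an admissible pair $(\phi,re)$, $|e|=1$, with bounded $\phi$ and $t\int\En\,d\nu<9c_0r^2$. Note that $\phi(se)=s$ for $0\le s\le r$.

\emph{Step 1: A chain which hardly moves.} The function $s\mapsto\phi(se+z)-s$ is non-increasing. Denote its values at $r/4$ and $3r/4$ by $q_1(z)$ and $p_1(z)$. Then $p\le p_1\le q_1\le q$, and so $q_1^2\le4\En$ and $r(q_1-p_1)\le\En$. Also $|q_1(z)|\le|z|$. Comparing with the values of $\phi$ at $0$ and $re$, we find
\begin{gather*}
    q_1(z)-p_1(z)\le\left|\tfrac r4e+z\right|+\left|\tfrac r4e-z\right|-\tfrac r2\le4|z|^2/r.
\end{gather*}
For continuous $F$ with $|F(z)|\le c(1\wedge|z|^2)$ we have $s^{-1}\Ee F(Z_s)\to\int F\,d\nu$ as $s\to0$. Away from the origin this is \cite[Corollary 8.9]{Sa}. Near the origin one dominates $F$ by a smooth cut-off of $c|z|^2$ and uses that $Z$ has no Gaussian part. So we can fix $n$ such that the increments $\xi_k=Z_{kt/n}-Z_{(k-1)t/n}$ satisfy
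\begin{gather*}
    n\,\Ee\,q_1(\xi_1)^2\le36c_0r^2\et n\,\Ee(q_1-p_1)(\xi_1)\le9c_0r.
\end{gather*}
Put $m=\Ee q_1(\xi_1)$, $\phi_0=\phi-m$ and $s_k=\phi_0(s_{k-1}e+\xi_k)$, where $s_0=3r/8$ or $s_0=5r/8$. As long as $s_{k-1}\in[r/4,3r/4]$,
\begin{gather*}
    \big|s_k-s_{k-1}-(q_1(\xi_k)-m)\big|\le(q_1-p_1)(\xi_k).
\end{gather*}
By the inequalities of Kolmogorov and Markov, the first $n$ partial sums of $q_1(\xi_k)-m$ and of $(q_1-p_1)(\xi_k)$ are all bounded by $r/20$, except with probability at most $(400\cdot36+20\cdot9)c_0<1/5$. Hence $\Pp(|s_n-s_0|\le r/10)\ge4/5$. Choose a continuous $0\le g\le1$ with $g(s)=0$ for $s\le0.475r$ and $g(s)=1$ for $s\ge0.525r$. Then the two values of $\Ee g(s_n)$ differ by at least $3/5$.

\emph{Step 2: Realization by a dissipative drift.} For $(x,y)\in\rd\times\real$ and $\vartheta\in[\varepsilon,\frac\pi2-\varepsilon]$ let
\begin{gather*}
    V(\vartheta,x,y)=\Big(-x\tan\vartheta,\ \ 2\cos\vartheta\,\phi_0\big(x/\cos\vartheta\big)-y\cot\vartheta\Big).
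\end{gather*}
This field is Lipschitz continuous in $(x,y)$. It is dissipative, because $\Lip\phi_0\le1$ and $-a^2\tan\vartheta+2aa'-a'^2\cot\vartheta\le0$ for all real $a,a'$. Its flow, started from $(x,y)$ at $\vartheta=\varepsilon$, is given by
\begin{gather*}
    x_\vartheta=\frac{\cos\vartheta}{\cos\varepsilon}\,x,\quad y_\vartheta\sin\vartheta=y\sin\varepsilon+(\sin^2\vartheta-\sin^2\varepsilon)\,\phi_0(x/\cos\varepsilon).
\end{gather*}
We follow this flow up to $\frac\pi2-\varepsilon$, and then the flow of a skew-symmetric linear field which turns $(0,1)$ into $(e,0)$. The resulting map $\Theta_\varepsilon$ converges locally uniformly to $(x,y)\mapsto(\phi_0(x)e,0)$ as $\varepsilon\to0$.

Let $b$ run through these two fields during each window $[kt/n-\eta,kt/n]$, $1\le k\le n$, with a continuous non-negative speed which vanishes at the ends of the window and at the switch. Let $b=0$ at all other times. Then $b\in\Dscr(0)$. The integral of $\Lip b(s,\cdot)$ over a window does not depend on $\eta$, and the oscillation of the noise on the windows tends to $0$ a.s.\ as $\eta\to0$. By Gronwall's lemma, the solution at the times $kt/n$ converges a.s.\ to the chain which alternately adds an increment of $(Z,S)$ and applies $\Theta_\varepsilon$. If this chain starts at $(s_0e,0)$, it converges to $(s_ke,0)$ as $\varepsilon\to0$. The claim follows with $f(x,y)=g(\scalp xe)$ by choosing first $\varepsilon$ and then $\eta$ small.
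\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Sufficiency.} In view of Theorem~\ref{T1}, it is enough to show that the L\'evy measure $\bar\nu$ of $(Z,S)$ inherits the first condition in \eqref{cond}. Let $(\phi,(x,y))$ be admissible in $\real^{d+1}$, with $|(x,y)|=r$ small. By Lemma~\ref{L0} we may assume that $|p|,|q|\le2r$. If $|y|\ge r/2$, the jumps of $S$ of size at most $r/2$ contribute at least $cr^{2-\alpha}$ to \eqref{lb2}.

Otherwise $s:=|x|\ge r/2$. We identify $\rd$ with $\rd\times\{0\}$. For $z,z'\in\rd$ the Lipschitz property of $\phi$ gives
\begin{gather*}
    |x+z-z'|^2\ge\big(r+p(z)-q(z')\big)^2-y^2\ge s^2(1+2a),\quad a:=\frac r{s^2}\big(p(z)-q(z')\big).
\end{gather*}
Since $\sqrt{(1+2a)^+}\ge1+a-2a^2$ for all real $a$, it follows that
\begin{gather*}
    |x+z-z'|\ge s+\tilde p(z)-\tilde q(z'),\quad\tilde p:=\frac rs\,p-\frac{32}r\,p^2,\quad\tilde q:=\frac rs\,q+\frac{32}r\,q^2.
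\end{gather*}
Thus the $1$-Lipschitz function $\tilde\phi=\inf_{z'}(\tilde q(z')+|\cdot-z'|)$ on $\rd$ satisfies $\tilde\phi\le\tilde q$ and $\tilde\phi(x+\cdot)\ge s+\tilde p$. Evaluating at $0$ shows that $(\tilde\phi,x)$ is admissible. The two increments of this pair lie between $\tilde p$ and $\tilde q$. Therefore, with an absolute constant $c$,
\begin{gather*}
    \psi_\nu(s)\le\int\big(\tilde p^2+\tilde q^2+s(\tilde q-\tilde p)\big)\,d\nu\le c\int\En\,d\bar\nu.
\end{gather*}
As $r/2\le s\le r$, this is the required bound.

\emph{Necessity of the condition on $\nu$.} Assume \eqref{grad}, let $r$ be small and put $t=(Cr)^\alpha$. Then $\omega_{P_tf}(r/4)\le1/4$ for all $0\le f\le1$ and $b\in\Dscr(0)\subset\Dscr(B)$. By Proposition~\ref{P2}, $\psi_\nu(r)\ge c_0C^{-\alpha}r^{2-\alpha}$.

\emph{Necessity of the condition on $B$.} Let $b_n$ be even-kernel mollifications of the function $y\mapsto\frac12\operatorname{sgn}(y)B(|y|\wedge1)$. They are odd, non-decreasing and uniformly bounded. Since $B$ is subadditive, the drifts $(x,y)\mapsto(0,b_n(y))$ belong to $\Dscr(B)$. Let $dY_t=b_n(Y_t)\,dt+dS_t$, $f=\arctan$ and $u_t(y)=\Ee^yf(Y_t)$. Then $u_t$ is smooth with bounded derivatives, and
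\begin{gather*}
    u_t'(y)=\Ee^y\Big[f'(Y_t)\exp\int_0^tb_n'(Y_s)\,ds\Big]\ge\Ee^yf'(Y_t)>0.
\end{gather*}
In particular, $u_t'(y)\ge c>0$ for $t\le1$ and $|y|\le2$, uniformly in $n$. The density $k_s$ of $S_s$ is even and strictly decreasing on $(0,\infty)$. Differentiating Duhamel's formula $u_1=k_1*f+\int_0^1k_s*(b_nu_{1-s}')\,ds$ at $0$ gives
\begin{gather*}
    u_1'(0)\ge\int_0^1\int_\real\big(-k_s'(y)\big)\,b_n(y)\,u_{1-s}'(y)\,dy\,ds.
\end{gather*}
The integrand is non-negative. We keep only $s^{1/\alpha}\le y\le2s^{1/\alpha}$ and use the scaling of $k_s$:
\begin{gather*}
    u_1'(0)\ge c\big(k_1(1)-k_1(2)\big)\int_0^1s^{-1/\alpha}b_n(s^{1/\alpha})\,ds=c'\int_0^1b_n(r)\,r^{\alpha-2}\,dr.
\end{gather*}
By \eqref{grad} the left-hand side is bounded in $n$, and Fatou's lemma completes the proof.
\end{proof}

\subsection{A lower bound on the symbol is not sufficient}

One might hope to replace $\psi_\nu$ by the symbol $\Psi$ of $Z$. This is impossible, even for time-independent drifts in the plane. Let $\nu$ be the image of $\I_{[-1,1]}(s)|s|^{-3/2}\,ds$ under $s\mapsto(s,-s^2/4)$, and let $Z$ be the sum of its jumps. For large $|\xi|$,
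\begin{gather*}
    \operatorname{Re}\Psi(\xi)=2\int_0^1\big(1-\cos(\xi_1s)\cos(\xi_2s^2/4)\big)s^{-3/2}\,ds\ge c|\xi|^{1/4},
\end{gather*}
as one sees by integrating over $s\le(|\xi_1|+|\xi_2|^{1/2})^{-1}$ only. Since the jumps are bounded, $Z_t$ has a Schwartz density for every $t>0$. In particular, a gradient estimate holds for $b=0$.

\begin{proposition}\label{P3}
For this noise there is $t_0>0$ with the following property. For each $r\in(0,\frac14]$ there are a bounded, Lipschitz, dissipative and time-independent drift and a function $0\le f\le1$ such that $\omega_{P_tf}(2r)\ge1/2$ for all $t\le t_0$.
\end{proposition}
\begin{proof}
Let $m=\int|z|\,\nu(dz)<\infty$, $U=\{|y-e_2|<\frac12\}$ and
\begin{gather*}
    b(y)=\frac1r\Big(e_2-\frac y{|y|\vee\frac12}\Big),\quad F(y)=|y|+y_2-2,\quad f=\I_{\{F>0\}}.
\end{gather*}
The drift is the gradient of a concave function, $b(e_2)=0$, and $\scalp b{\nabla F}=0$ on $U$. For $z$ in the support of $\nu$, the function $y\mapsto F(y+z)-F(y)$ vanishes at $e_2$, and its gradient is bounded by $4|z|$ on $U$. Since $2|y_2-1|\le|F(y)|+|y_1|$ on $U$, we get
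\begin{equation}\label{jumpF}
    |F(y+z)-F(y)|\le|z|\big(6|y_1|+2|F(y)|\big),\quad y\in U.
\end{equation}

Start $X$ at $(1\pm r)e_2$, where $F=\pm2r$, and let $\zeta$ be the exit time from $U$. By dissipativity, $|X_t-e_2|\le r+\sum_{s\le t}|\Delta Z_s|$, and so $\Pp(\zeta\le t)\le4mt$. Before $\zeta$ the drift pulls the first coordinate $X^1$ to $0$ at rate at least $2/(3r)$. Hence
\begin{gather*}
    \Ee\int_0^{t\wedge\zeta}|X^1_s|\,ds\le\tfrac32mrt.
\end{gather*}
Up to time $\zeta$ the process $F(X)$ moves only by jumps. Let $W_t$ be its total variation on $[0,t\wedge\zeta]$. From \eqref{jumpF} we obtain
\begin{gather*}
    \Ee W_t\le9m^2rt+2m\int_0^t(2r+\Ee W_s)\,ds.
\end{gather*}
Thus $\Ee W_t\le crt$ for $t\le1$, where $c$ depends only on $m$. So $F(X_t)$ has the sign of $F(X_0)$, except with probability at most $4mt+ct/2$. This is at most $1/4$ for $t\le t_0$, with $t_0$ independent of $r$.
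\end{proof}

\end{document}
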